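# Pulling back stability with one shortest path

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aougab, Durham and Taylor proved that a subgroup with a stably embedded orbit, for a proper action on a proper geodesic space, is a stable subgroup. We give a short proof directly from the definitions. Its only construction is a shortest path in an auxiliary graph. It uses no projections, contraction, recurrence, divergence or asymptotic cones, and it gives explicit constants.

## 1. The theorem and its history

For $\kappa\ge1$, a *$\kappa$-quasigeodesic* in a metric space $(X,d)$ is a map $q\colon[0,T]\to X$, not necessarily continuous, such that
$$|s-t|/\kappa-\kappa\le d(q(s),q(t))\le\kappa|s-t|+\kappa\qquad\text{for all }s,t\in[0,T].$$
Two maps into $X$ are *$D$-close* if every point of either image is at distance at most $D$ from some point of the other.

A quasi-isometric embedding into $X$, with image $Z$, is a *stable embedding* if for each $\kappa$ there is $D(\kappa)$ such that any two $\kappa$-quasigeodesics in $X$ with the same endpoints in $Z$ are $D(\kappa)$-close. Finitely generated groups carry word metrics. A finitely generated subgroup $H\le G$ is *stable* if its inclusion is a stable embedding.

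These are the definitions of [ADT]. One may equally use the Cayley graph in place of $G$, since moving each point to a nearest vertex turns a $\kappa$-quasigeodesic into a $(\kappa+1)$-quasigeodesic. All actions are by isometries.

**Theorem 1** (Aougab–Durham–Taylor [ADT, Theorem 1.1]). *Let a finitely generated group $G$ act properly on a proper geodesic metric space $X$. Let $H\le G$ be a finitely generated subgroup such that, for some $x\in X$, the orbit map $h\mapsto hx$ is a stable embedding of $H$ into $X$. Then $H$ is stable in $G$.*

Finite generation of $H$ is implicit in the statement in [ADT], where $H$ carries a word metric. The difficulty is that the orbit map of $G$ may be badly distorted, so it need not send quasigeodesics to quasigeodesics.

### Previous work

The simplest complete proof I know of is the original one. It has four stages.

1. Stability implies that closest-point projections are sublinearly contracting. This is a theorem of Arzhantseva, Cashen, Gruber and Hume [ACGH, Proposition 4.2].
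2. Sublinear contraction implies *middle recurrence*: a path of linearly bounded length with endpoints on the quasigeodesic passes near its middle portion [ADT, Lemma 3.3 and Theorem 3.2].
3. Middle recurrence pulls back from $X$ to $G$ [ADT, Section 4].
4. Middle recurrence implies stability [ADT, Theorem 3.1]. This stage uses the lemma on taming quasigeodesics.

Middle recurrence was introduced by Druţu, Mozes and Sapir [DMS], who related it to stability using asymptotic cones. An error in their argument was found in [ADT] and corrected in [DMS2]. Cashen and Mackay [CM] observed that the proofs of these equivalences in [ADT] extend to arbitrary Morse subsets. Tran [T] characterized Morse subsets by superlinear relative divergence. Recently, Ding and Yang [DY] strengthened the recurrence property and compared projections in $G$ and in $X$, up to sublinear error, for proper and WPD actions.

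### What is new

The contribution of this paper is the proof. It replaces all four stages, including the theorem imported from [ACGH], by one elementary lemma and one linear inequality. It never passes through another characterization of stability.

The idea of making a path quasigeodesic by inserting shortcuts is not new. It appears in [DMS], in the proof of [ACGH, Proposition 4.2], and in [T, Section 3]. There the shortcuts are constructed explicitly, and the quasigeodesic inequality is checked by cases.

Here we instead make travel along the given path cheap, make all other travel expensive, and take a cheapest route. This route is automatically a quasigeodesic. It leaves the given path only to take very efficient shortcuts, and in the setting of Theorem 1 such shortcuts have bounded size.

Sections 2 and 3 contain the whole proof and use no cited results. Section 4 is a supplement showing that the same lemma also gives middle recurrence.

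## 2. The shortcut lemma

**Lemma 2.** *Let $X$ be a geodesic space and let $K\ge2$. Let $p\colon[0,T]\to X$ be a map such that $d(p(s),p(t))\le K$ whenever $|s-t|\le1$. Then there are a $K$-quasigeodesic $\sigma$ from $p(0)$ to $p(T)$ and times $t_0=0,t_1,\dots,t_k=T$ in $[0,T]$, not necessarily increasing, such that the image of $\sigma$ is a union of sets $\sigma_1,\dots,\sigma_k$ with*
$$p(t_{i-1}),\,p(t_i)\in\sigma_i,\qquad \operatorname{diam}\sigma_i\le\frac{|t_i-t_{i-1}|}{K}+K. \tag{1}$$

*Proof.* Form a graph with vertex set $X$. Join $u$ and $v$ by an edge, called *short*, if $d(u,v)\le1/K$. Also join $p(s)$ and $p(t)$ by an edge if $|s-t|\le1$. Let $\delta$ be the graph metric, in which every edge has length $1$.

The ends of any edge are at most $K$ apart in $X$. Together with subdivision of a geodesic of $X$, or of the interval between $s$ and $t$, this gives
$$d(u,v)/K\le\delta(u,v)\le K\,d(u,v)+1,\qquad \delta(p(s),p(t))\le|s-t|+1. \tag{2}$$

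Let $v_0,\dots,v_m$ be an edge path from $p(0)$ to $p(T)$ with the fewest edges, and put $\sigma(t)=v_{\lfloor t\rfloor}$ for $t\in[0,m]$. Then $\delta(\sigma(s),\sigma(t))$ differs from $|s-t|$ by at most $1$. By (2),
$$(|s-t|-2)/K\le d(\sigma(s),\sigma(t))\le K|s-t|+K,$$
so $\sigma$ is a $K$-quasigeodesic.

Cut the edge path at each interior vertex that lies in the image of $p$, and call the pieces $\sigma_1,\dots,\sigma_k$. Choose times with $t_0=0$ and $t_k=T$ so that $\sigma_i$ runs from $p(t_{i-1})$ to $p(t_i)$.

If $\sigma_i$ has at most one edge, its vertex set has diameter at most $K$. Otherwise each of its edges has an end outside the image of $p$, and is therefore short. Since $\sigma_i$ is a shortest edge path, (2) shows that it has at most $|t_i-t_{i-1}|+1$ edges. Its vertex set then has diameter at most $(|t_i-t_{i-1}|+1)/K$. In both cases (1) holds. ∎

## 3. Proof of Theorem 1

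Write $d_G$ for the word metric of $G$. The inclusion $H\to G$ and the orbit map $G\to X$ are Lipschitz, and their composition is a quasi-isometric embedding. Hence $H\to G$ is a quasi-isometric embedding, and there is $L\ge1$ such that:

- **(a)** $d(gx,g'x)\le L\,d_G(g,g')$ for all $g,g'\in G$;
- **(b)** $d_G(h,h')\le L\,d(hx,h'x)+L$ for all $h,h'\in H$;
- **(c)** any two points of $Hx$ are joined by an $L$-quasigeodesic contained in $Hx$, namely the image of a word geodesic of $H$.

Since $X$ and the action are proper, $\varphi(r)=\max\{d_G(1,g):d(x,gx)\le r\}$ is finite for every $r\ge0$. By invariance of both metrics,

- **(d)** $d(gx,g'x)\le r$ implies $d_G(g,g')\le\varphi(r)$.

Fix $\kappa\ge1$. Put $K=2\kappa L$, and let $D=D(K)$ be the stability constant of $Hx$ in $X$. Suppose that $gx$ and $g'x$ are within $D$ of points $hx$ and $h'x$ of $Hx$, respectively. Then (d) and (b) give
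$$d_G(g,g')\le 2\varphi(D)+d_G(h,h')\le L\,d(gx,g'x)+B, \tag{3}$$
where $B=2\varphi(D)+2LD+L$. The important point is that the multiplicative constant in (3) is still $L$, however large $D$ is.

Let $q\colon[0,T]\to G$ be a $\kappa$-quasigeodesic with endpoints in $H$, and put $p(t)=q(t)x$. If $|s-t|\le1$, then $d(p(s),p(t))\le2\kappa L=K$ by (a). So Lemma 2 provides $\sigma$, the sets $\sigma_i$ and the times $t_i$.

By (c) and stability, $\sigma$ is $D$-close to a quasigeodesic contained in $Hx$. In particular, each $p(t_i)$ is within $D$ of a point of $Hx$. Put $\ell_i=|t_i-t_{i-1}|$. The quasigeodesic inequality for $q$, followed by (3) and (1), gives
$$\frac{\ell_i}{\kappa}-\kappa\;\le\; d_G\big(q(t_{i-1}),q(t_i)\big)\;\le\; L\Big(\frac{\ell_i}{K}+K\Big)+B\;=\;\frac{\ell_i}{2\kappa}+LK+B.$$
Therefore
$$\ell_i\le M:=2\kappa(\kappa+LK+B).$$

Let $I_i$ be the closed interval between $t_{i-1}$ and $t_i$. The sets $\sigma_i$ and $p(I_i)$ both contain $p(t_i)$. By (1) and (a), both have diameter at most $R:=K(M+1)$. The intervals $I_i$ cover $[0,T]$, because their union is connected and contains $0$ and $T$. Hence $p$ and $\sigma$ are $R$-close.

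Now let $q'$ be another $\kappa$-quasigeodesic with the same endpoints as $q$, and construct $p'$ and $\sigma'$ in the same way. By stability in $X$, the $K$-quasigeodesics $\sigma$ and $\sigma'$ are $D$-close. So $p$ and $p'$ are $(2R+D)$-close. By (d), $q$ and $q'$ are $\varphi(2R+D)$-close. This bound does not depend on $q$, $q'$ or their endpoints, so $H$ is stable in $G$. ∎

**Remark.** The bound for $\kappa$-quasigeodesics in $G$ uses only one value, $D(2\kappa L)$, of the stability function in $X$. The group structure and properness were used only to obtain the embedding $H\to G$ and properties (a)–(d). The same bound therefore holds for any map from a metric space to a geodesic space, and any stably embedded subset, that satisfy the analogues of (a)–(d).

## 4. Supplement: middle recurrence

This section is not needed for Theorem 1. It shows that Lemma 2 also gives stages 1 and 2 of the original proof, with explicit constants.

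Let $\gamma$ be a quasigeodesic from $a$ to $b$, and let $0<\tau<1/2$. The *$\tau$-middle* of $\gamma$ is the set of its points at distance at least $\tau\,d(a,b)$ from both $a$ and $b$.

**Proposition 3** (compare [ADT, Theorem 3.2]). *Let $X$ be a geodesic space and let $C\ge1$. Put $\varepsilon=\frac12-\tau$ and $K=C/\varepsilon$. Suppose that every point of every $K$-quasigeodesic from $a$ to $b$ is within $D$ of a point of $\gamma$, and that $d(a,b)\ge(K+2D)/\varepsilon$. Then every path from $a$ to $b$ of length at most $C\,d(a,b)$ comes within $D$ of the $\tau$-middle of $\gamma$.*

*Proof.* Put $\ell=d(a,b)$. Parametrize the path by arclength as $p\colon[0,T]\to X$, so that $T\le C\ell$, and apply Lemma 2. By (1), the numbers $d(a,p(t_i))$ go from $0$ to $\ell$ in steps of size at most $\varepsilon\ell+K$. So one of them is within $(\varepsilon\ell+K)/2$ of $\ell/2$.

The corresponding point $p(t_i)$ lies on $\sigma$, and hence within $D$ of a point $z$ of $\gamma$. Then
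$$|d(a,z)-\ell/2|\le(\varepsilon\ell+K)/2+D\le\varepsilon\ell.$$
Thus $d(a,z)\ge\tau\ell$ and $d(b,z)\ge\ell-d(a,z)\ge\tau\ell$. ∎

The lower bound on $d(a,b)$ is harmless. If it fails, all of $\gamma$ lies within a distance of $a$ that is bounded in terms of $K$, $D$, $\varepsilon$ and the quasigeodesic constant of $\gamma$.
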